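\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lu}{\underline{u}}
\newcommand{\uu}{\overline{u}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\Large Regularity for fully nonlinear elliptic PDEs with unbounded Hamiltonians through an insertion lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We give a short proof of the interior H\"older, Log-Lipschitz and $C^{1,\alpha}$ estimates of da Silva and Nornberg for $L^p$-viscosity solutions of fully nonlinear elliptic equations with sublinear, superlinear or quadratic gradient terms and unbounded coefficients. The proof inserts a $C^{1,\alpha}$ function between a subsolution and a supersolution, using only test functions of bounded slope. The Hamiltonian thereby becomes a source term. No result on equations with gradient terms is quoted, and the $C^{1,\alpha}$ estimate follows from Caffarelli's classical one without repeating its iteration.

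\medskip
\noindent{\bf Keywords.} Regularity; fully nonlinear PDEs; Hamiltonian terms; penalization.

\medskip
\noindent{\bf MSC2020.} 35J60, 35D40, 35B65.\par}

\section{Introduction}

This paper is about the interior regularity of $L^p$-viscosity solutions of
\begin{equation}\label{eq}
F(x,Du,D^2u)=f(x)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $f\in L^p(\Omega)$, and $F$ is uniformly elliptic and grows like $b(x)|Du|+\mu(x)|Du|^m$ in the gradient, with $0<m\le2$ and possibly unbounded $b,\mu$.

For equations without gradient terms, the $C^{1,\alpha}$ estimate is due to Caffarelli \cite{Caf,CC}, and the sharp moduli of continuity for $p\le n$ to Teixeira \cite{Tei}. Bounded drifts were added by \'Swi\k{e}ch \cite{Sw}, and unbounded drifts with a bounded quadratic term by Nornberg \cite{Nor}. Da Silva and Nornberg \cite{dSN} then covered all $m\in(0,2]$. They carry out Caffarelli's approximation and iteration scheme in the presence of the Hamiltonian. This calls for maximum principles, interior and global H\"older estimates, solvability and stability for equations with nonlinear gradient terms, for which they draw on \cite{KK,KS07,KSex,KSwH,Sir}. Lian, Wang and Zhang \cite{LWZ} have a leaner form of the scheme for $m=2$, which gives pointwise estimates and needs no solvability. It still rests on the H\"older estimate and the stability theorem for equations with gradient terms. Our aim is to prove the estimates of \cite{dSN} without any of these results.

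\smallskip
We now fix the hypotheses. Let $\M^\pm$ be Pucci's operators with constants $0<\lambda\le\Lambda$ on the space $\Sn$ of symmetric matrices. We call $G:\Sn\to\R$ \emph{elliptic} if $G(0)=0$ and
$\M^-(X-Y)\le G(X)-G(Y)\le\M^+(X-Y)$ for all $X,Y$.
Let $p_0=p_0(n,\lambda,\Lambda)\in[n/2,n)$ be Escauriaza's exponent \cite{Esc}.
\begin{itemize}
\item[(A1)] ({\bf Structure}) $F$ is measurable, $F(x,0,\cdot)$ is elliptic for each $x\in\Omega$, and
\[
|F(x,\xi,X)-F(x,0,X)|\le b(x)|\xi|+\mu(x)|\xi|^m,
\]
where $m\in(0,2]$, and $b\in L^\varrho(\Omega)$, $\mu\in L^q(\Omega)$ are nonnegative.
\item[(A2)] ({\bf Exponents}) $p_0<p<\infty$, $\varrho,q\in(n,\infty]$ and $\varrho,q\ge p\ge1$. In addition, $q(2-m)>n$ if $1<m<2$, and $q=\infty$ if $m=2$.
\item[$(H_\theta)$] ({\bf Oscillation}) For some $r_0>0$, all $x_0\in\Omega$ and all $r\le\min\{r_0,\dist(x_0,\partial\Omega)\}$,
\[
\frac1{|B_r|}\int_{B_r(x_0)}\beta(x,x_0)^p\,dx\le\theta^p,\quad\text{where }\
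\beta(x,y)=\sup_{X\ne0}\frac{|F(x,0,X)-F(y,0,X)|}{\|X\|}.
\]
\end{itemize}
These conditions are implied by those of \cite{dSN}. As there, set
\[
W=\|u\|_{L^\infty(\Omega)}+\|f\|_{L^p(\Omega)}+
\begin{cases}\|\mu\|_{L^q(\Omega)}^{1/(1-m)}&\text{if }m<1,\\ 0&\text{if }m\ge1.\end{cases}
\]
In the next three statements (A1) and (A2) hold, $u$ is a bounded $L^p$-viscosity solution of \eqref{eq}, and $\Omega'\subset\subset\Omega$. The constant $C$ depends only on $n,\lambda,\Lambda,m,p,q,\varrho,r_0$, $\|b\|_{L^\varrho(\Omega)}$, $\dist(\Omega',\partial\Omega)$, on $\alpha$ where it appears, and, if $m\ge1$, on an upper bound for $W^{m-1}\|\mu\|_{L^q(\Omega)}$.

\begin{teo}[\bf H\"older estimate]\label{thH}
Let $p<n$. There is $\theta=\theta(n,\lambda,\Lambda)>0$ such that $(H_\theta)$ implies $\|u\|_{C^{0,2-n/p}(\overline{\Omega'})}\le CW$.
\end{teo}

\begin{teo}[\bf Log-Lipschitz estimate]\label{thL}
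Let $p=n$. There is $\theta=\theta(n,\lambda,\Lambda)>0$ such that $(H_\theta)$ implies
$|u(x)-u(y)|\le CW|x-y|\big(1+\big|\log|x-y|\big|\big)$ for $x,y\in\Omega'$.
\end{teo}

Let $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ be the exponent of the interior $C^{1,\bar\alpha}$ estimate for $G(D^2v)=0$ with $G$ elliptic \cite[Corollary 5.7]{CC}.

\begin{teo}[\bf H\"older gradient estimate]\label{thG}
Let $p>n$, $0<\alpha<\bar\alpha$ and $\alpha\le1-n/p$. There is $\theta=\theta(n,\lambda,\Lambda,\alpha)>0$ such that $(H_\theta)$ implies $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ and $\|u\|_{C^{1,\alpha}(\overline{\Omega'})}\le CW$.
\end{teo}

These are Theorems 1.3, 1.5 and 1.6 of \cite{dSN}, with the full range of $\alpha$ obtained in the proof there. The relation between exponents assumed in \cite{dSN} for $m<1$ turns out to be unnecessary, and $\theta$ does not depend on the lower order terms.

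If $u$ were known to be Lipschitz, the Hamiltonian would be an $L^p$ source term and Theorem \ref{thG} would essentially be Caffarelli's. The difficulty is that a viscosity solution comes with no gradient bound. We therefore solve a penalized equation which has no gradient term and which pushes its solution $v$ towards $u$. Caffarelli's estimate bounds $Dv$ by a universal constant. When $u$ is compared with $v$, only test functions of bounded slope occur, and for those the Hamiltonian is a source term. The comparison shows that $u$ is a uniform limit of such functions $v$. The same lemma supplies the small oscillation needed when $m=2$, and the approximation needed when $p\le n$.

Several ingredients have precedents. The closest is the work of Jesus \cite[Section 3]{Jes}, who approximates functions in a Pucci class with bounded coefficients by a penalization that selects one of two extremal operators according to the sign of $u-v$, and identifies the limit by comparison. Lemma \ref{insert} is a variant of this device, in which the two operators are close enough for Caffarelli's estimate to apply and the comparison uses bounded slopes only. Its name is borrowed from Ilmanen's lemma, see \cite{FZ}. Inequalities required only for small test functions go back to Savin \cite{Sav}; see also \cite{KL}. Correcting test functions by solutions of Pucci's equation is classical \cite{Caf,CCKS}, and the series in Lemma \ref{correct} is a form of the iterated comparison function method of Koike and \'Swi\k{e}ch \cite{KS07}. Making a quadratic term small by first reducing the oscillation is an idea of Wang \cite{Wang}, used in \cite{Nor,dSN}. The iteration for $p\le n$ follows \cite{Tei}.

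Section \ref{s2} lists the three classical results we quote. Section \ref{s3} contains the insertion lemma and the reduction to it, and Section \ref{s4} the proofs of the theorems. Section \ref{s5} comments on second order estimates and, for completeness, recalls the short proof of the form of Caffarelli's estimate that we use.

\section{Preliminaries}\label{s2}

A continuous $u$ is an \emph{$L^p$-viscosity solution} of $E(x,Du,D^2u)\ge0$ if
$\operatorname{ess\,lim\,sup}_{y\to x}E(y,D\varphi(y),D^2\varphi(y))\ge0$
whenever $\varphi\in W^{2,p}_{\rm loc}$ and $u-\varphi$ has a local maximum at $x$. The opposite inequality is defined symmetrically, and an equation means both inequalities. The word \emph{viscosity} alone refers to $C^2$ test functions, as in \cite{CIL}. We write $\|\cdot\|_s$ for the norm of $L^s(B_1)$, and $\|v\|_{C^{1,\alpha}}=\sup|v|+\sup|Dv|+[Dv]_\alpha$.

None of the following statements involves a gradient term.

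\begin{prop}[{\bf Caffarelli's estimate} {\cite{Caf}, \cite[Theorem 8.3]{CC}}]\label{caf}
Let $0<\alpha<\bar\alpha$ and $P=n/(1-\alpha)$. There are $\theta_0,C_0>0$, depending only on $n,\lambda,\Lambda,\alpha$, with the following property. Let $\Phi:B_1\times\Sn\to\R$ be continuous, with each $\Phi(x,\cdot)$ elliptic and $|\Phi(x,X)-\Phi(y,X)|\le\theta_0\|X\|$. If $e$ is continuous and $v$ is a bounded viscosity solution of $\Phi(x,D^2v)=e$ in $B_1$, then
\[
\|v\|_{C^{1,\alpha}(\overline B_{3/4})}\le C_0\big(\|v\|_\infty+\|e\|_P\big).
\]
\end{prop}

\begin{prop}[{\bf Comparison and Perron's method} {\cite[Theorems 3.3 and 4.1]{CIL}}]\label{perron}
Let $\Psi(x,\tau,X)$ be continuous on $\overline B_1\times\R\times\Sn$, nonincreasing in $\tau$, nondecreasing in $X$, and uniformly continuous in $x$, uniformly with respect to $(\tau,X)$. Then the comparison principle holds for $\Psi(x,v,D^2v)=v$ in $B_1$. If a subsolution and a supersolution in $C(\overline B_1)$ both vanish on $\partial B_1$, then there is a viscosity solution in $C(\overline B_1)$ vanishing on $\partial B_1$.
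\end{prop}

\begin{prop}[{\bf Pucci's equation} {\cite{Caf,Esc}, \cite[Lemma 3.1, Corollary 3.10]{CCKS}}]\label{pucci}
Let $p_0<p<\infty$ and $0\le e\in L^p(B_1)$. There is $\psi\in W^{2,p}(B_1)$ such that
\[
\psi\ge0,\qquad \M^+(D^2\psi)\le-e\ \text{ a.e.},\qquad \|\psi\|_{W^{2,p}(B_1)}\le C(n,\lambda,\Lambda,p)\|e\|_p.
\]
\end{prop}
Here $\psi$ is the restriction to $B_1$ of the solution in $B_2$ with zero boundary values, $e$ being extended by zero.

\section{The main tools}\label{s3}

Fix $\alpha$ as in Theorem \ref{thG} if $p>n$, and put $\alpha=\bar\alpha/2$ if $p\le n$. Let $P$ and $\theta_0$ be as in Proposition \ref{caf}. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\alpha,m,p,q,\varrho$. A pair of elliptic operators $G^\pm$ is \emph{admissible} if
\[
0\le G^+(X)-G^-(X)\le\theta_0\|X\|\quad\text{for all }X\in\Sn.
\]

\subsection{Insertion lemma}

\begin{defin}
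Let $G^\pm$ be admissible, $0\le g\in C(\overline B_1)$ and $K>0$. A function $\lu\in C(\overline B_1)$ is a \emph{$K$-subsolution} (for $g$) if $G^+(D^2\varphi(x))\ge-g(x)$ whenever $\varphi\in C^2$, $\lu-\varphi$ has a local maximum at $x\in B_1$, and $|D\varphi(x)|<K$. \emph{$K$-supersolutions} are defined in the same way, with local minima and the inequality $G^-(D^2\varphi(x))\le g(x)$.
\end{defin}

\begin{lem}[\bf Insertion]\label{insert}
There is $K=K(n,\lambda,\Lambda,\alpha)\ge1$ with the following property. Let $\lu$ be a $K$-subsolution and $\uu$ a $K$-supersolution for some $g$ with $\|g\|_P\le1$. Suppose that $\lu\le w\le\uu$ for some $w\in C(\overline B_1)$ with $|w|\le1$. Then there is a function $v$ such that
\[
\lu\le v\le\uu\quad\text{in }\overline B_{1/2},\qquad \|v\|_{C^{1,\alpha}(\overline B_{1/2})}\le K.
\]
\end{lem}

\begin{proof}
\textbf{Step 1: The penalized problem.} Put $a=g+64n\Lambda+2$ and, for $N\in\mathbb N$,
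\[
\Psi_N(x,\tau,X)=\min\Big\{G^+(X)+a(x),\ \max\big\{G^+(X)+N(w(x)-\tau),\ G^-(X)-a(x)\big\}\Big\}.
\]
Replacing each of $G^\pm$ in this formula by $G^-$, or each by $G^+$, we see that
\begin{equation}\label{between}
G^-(X)\le\Psi_N(x,\tau,X)-\Psi_N(x,\tau,0)\le G^+(X),\qquad|\Psi_N(x,\tau,0)|\le a(x).
\end{equation}
Proposition \ref{perron} applies to $\Psi_N$. By \eqref{between}, for large $c$ the functions $-c(1-|x|^2)$ and $c(1-|x|^2)$ are a subsolution and a supersolution of $\Psi_N(x,v,D^2v)=v$. Hence there is a solution $v_N$ vanishing on $\partial B_1$. Since $|w|\le1$, we have $\Psi_N(x,1,0)\le0\le\Psi_N(x,-1,0)$, and comparison with the constants $\pm1$ gives $|v_N|\le1$.

\smallskip
\textbf{Step 2: The limit.} Let $\Phi(x,X)=\Psi_N(x,v_N(x),X)-\Psi_N(x,v_N(x),0)$. Each $\Phi(x,\cdot)$ is elliptic, because minima and maxima preserve the Pucci inequalities. It lies between $G^-$ and $G^+$ by \eqref{between}, so $|\Phi(x,X)-\Phi(y,X)|\le\theta_0\|X\|$. Moreover $v_N$ solves $\Phi(x,D^2v_N)=v_N-\Psi_N(x,v_N,0)$, and the right-hand side is bounded in modulus by $1+a$. Proposition \ref{caf} gives
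\[
\|v_N\|_{C^{1,\alpha}(\overline B_{3/4})}\le K_0=K_0(n,\lambda,\Lambda,\alpha).
\]
We take $K=K_0+17$. A subsequence of $v_N$ converges uniformly in $\overline B_{3/4}$ to a function $v$ with the same bound and with $|v|\le1$. The term $N(w-v_N)$ tends locally uniformly to $+\infty$ in $\{v<w\}$ and to $-\infty$ in $\{v>w\}$. Viscosity solutions are stable under locally uniform convergence of the solutions and of the operators, so
\begin{equation}\label{phases}
G^+(D^2v)+a=v\ \text{ in }B_{3/4}\cap\{v<w\},\qquad G^-(D^2v)-a=v\ \text{ in }B_{3/4}\cap\{v>w\}.
\end{equation}

\textbf{Step 3: Comparison.} Suppose $\lu(x_0)>v(x_0)$ for some $x_0\in\overline B_{1/2}$. Let $B=B_{1/4}(x_0)$ and $\tilde v=v+32|x-x_0|^2$. On $\partial B$ we have $\lu-\tilde v\le w-v-2\le0$. Thus the maximum of $\lu-\tilde v$ over $\overline B$ is positive, and it is attained only in the open set $O=B\cap\{v<w\}$. Let $(x_j,y_j)$ maximize
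\[
\lu(x)-\tilde v(y)-\tfrac j2|x-y|^2\quad\text{over }\overline B\times\overline B.
\]
Then $x_j-y_j\to0$, and the limit points of $x_j$ maximize $\lu-\tilde v$. So $x_j,y_j\in O$ for large $j$. As $\tilde v$ is differentiable, $\xi_j:=j(x_j-y_j)=D\tilde v(y_j)$, and therefore
\[
|\xi_j|\le K_0+16<K.
\]
The theorem on sums \cite[Theorem 3.2]{CIL} provides $X_j\le Y_j$ with $(\xi_j,X_j)\in\overline J^{2,+}\lu(x_j)$ and $(\xi_j,Y_j)\in\overline J^{2,-}\tilde v(y_j)$. Since $|\xi_j|<K$, the inequality for $\lu$ applies at $x_j$. Together with the first equation in \eqref{phases} at $y_j$, it gives
\[
-g(x_j)\le G^+(X_j)\le G^+(Y_j-64I)+64n\Lambda\le1-a(y_j)+64n\Lambda=-g(y_j)-1.
\]
This contradicts the uniform continuity of $g$. Hence $\lu\le v$ in $\overline B_{1/2}$. The same argument for $-\uu,-v,-w$ and the operator $-G^-(-X)$, with the second equation in \eqref{phases}, gives $v\le\uu$.
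\end{proof}

From now on $K$ is the constant of Lemma \ref{insert}.

\subsection{Removing the Hamiltonian}

We work with $m\in[1,2]$; the case $m<1$ is reduced to $m=1$ in Lemma \ref{normal}. Note that (A2) then gives $n/q\le2-m$, with strict inequality if $m<2$. Write $H(x,t)=b(x)t+\mu(x)t^m$ for $t\ge0$.

Let $\cS(\delta)$ be the set of $u\in C(\overline B_1)$ that satisfy, in the $L^p$-viscosity sense in $B_1$,
\begin{equation}\label{ineq}
G^+(D^2u)+f+H(x,|Du|)\ge0,\qquad G^-(D^2u)-f-H(x,|Du|)\le0,
\end{equation}
for some admissible pair $G^\pm$ and some $f,b,\mu\ge0$ with $\|f\|_p+\|b\|_\varrho+\|\mu\|_q\le\delta$. For such $u$ we put
\[
h=f+H(\cdot,K).
\]
Since $\varrho,q\ge p$, we have $\|h\|_p\le C\delta$ with $C$ universal.

\begin{lem}[\bf Corrector]\label{correct}
There are universal $\delta_1,C>0$ such that, if $u\in\cS(\delta_1)$ and $0\le g\in C(\overline B_1)$, then there is $\psi\in C(\overline B_1)$ for which $u-\psi$ is a $K$-subsolution for $g$, $u+\psi$ is a $K$-supersolution for $g$, and
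\[
0\le\psi\le C\|(h-g)^+\|_p.
\]
\end{lem}

\begin{proof}
Take $s=\infty$ if $p>n$, $s$ finite and large if $p=n$, and $s=np/(n-p)$ if $p<n$. Then $W^{2,p}(B_1)$ embeds in $W^{1,s}(B_1)\cap C(\overline B_1)$, and
\[
\frac1\varrho+\frac1s\le\frac1p,\qquad\frac1q+\frac ms\le\frac1p.
\]
Only the second inequality for $p<n$ needs checking. It reads $n/q+(m-1)n/p\le m$, which holds because $n/q\le2-m$ and $n/p<2$. For functions $0\le t\le t'$ we have $H(\cdot,t')-H(\cdot,t)\le(b+2\mu\,(t')^{m-1})(t'-t)$, so H\"older's inequality yields
\begin{equation}\label{lip}
\|H(\cdot,t')-H(\cdot,t)\|_p\le C\delta_1(1+\|t'\|_s)\|t'-t\|_s.
\end{equation}

Start from $e_0=(h-g)^+$ and $t_0=K$. Given $e_j$ and $t_j$, let $\psi_j$ be the function of Proposition \ref{pucci} for $e_j$, and set
\[
t_{j+1}=t_j+|D\psi_j|,\qquad e_{j+1}=H(\cdot,t_{j+1})-H(\cdot,t_j).
\]
For small $\delta_1$ we have $\|e_0\|_p\le\|h\|_p\le1$. If $\|e_i\|_p\le2^{-i}\|e_0\|_p$ for $i\le j$, then $\|t_{j+1}\|_s$ is universally bounded, and \eqref{lip} gives $\|e_{j+1}\|_p\le C\delta_1\|e_j\|_p\le\frac12\|e_j\|_p$ for small $\delta_1$. By induction, $\psi=\sum\psi_j$ converges absolutely in $W^{2,p}(B_1)$, and $0\le\psi\le C\|e_0\|_p$. We have $K+|D\psi|\le t_\infty:=\lim t_j$ a.e., and, since $\M^+$ is subadditive,
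$\M^+(D^2\psi)\le-\sum e_j=-e_0+H(\cdot,K)-H(\cdot,t_\infty)$. Therefore
\begin{equation}\label{psi}
\M^+(D^2\psi)+f+H(x,K+|D\psi|)\le h-e_0\le g\quad\text{a.e. in }B_1.
\end{equation}

Let $\varphi\in C^2$, and suppose that $u-\psi-\varphi$ has a local maximum at $x_0$, with $|D\varphi(x_0)|<K$. By ellipticity and \eqref{psi}, almost everywhere near $x_0$,
\[
G^+(D^2(\varphi+\psi))+f+H(x,|D(\varphi+\psi)|)\le G^+(D^2\varphi)+g.
\]
The right-hand side is continuous, and $\varphi+\psi$ is a test function for \eqref{ineq}. Hence $G^+(D^2\varphi(x_0))+g(x_0)\ge0$. The argument for $u+\psi$ is symmetric, with the test function $\varphi-\psi$.
\end{proof}

\subsection{Reduction to small data}

If $u$ satisfies \eqref{ineq} in $B_r(x_0)$ and $A>0$, then $u(x_0+rx)/A$ satisfies \eqref{ineq} in $B_1$ for the admissible pair $r^2A^{-1}G^\pm(Ar^{-2}X)$. The norms of the new $f,b,\mu$ are at most
\begin{equation}\label{scale}
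A^{-1}r^{2-\frac np}\|f\|_{L^p},\qquad r^{1-\frac n\varrho}\|b\|_{L^\varrho},\qquad A^{m-1}r^{2-m-\frac nq}\|\mu\|_{L^q}.
\end{equation}
In particular $\cS(\delta)$ is invariant under $u\mapsto u(r\,\cdot)$ for $r\le1$. It is also invariant under addition of constants.

Fix $\gamma\in(0,1/2)$ with $K\gamma^\alpha\le1/8$. Then fix a universal $\delta_0\le\delta_1$ so small that, for $u\in\cS(\delta_0)$, the corrector for $g=0$ satisfies
\begin{equation}\label{small}
0\le\psi\le\gamma/4\le1/8.
\end{equation}
The next lemma is needed only for $m=2$.

\begin{lem}\label{oscl}
If $u\in\cS(\delta_0)$ and $M:=\osc_{B_1}u\ge1$, then $\osc_{B_\gamma}u\le M-1/2$.
\end{lem}

\begin{proof}
We may assume $0\le u\le M$. Take $g=0$ and $\psi$ as in \eqref{small}. The functions
\[
\lu=\max\{u-\psi-M+1,\,0\},\qquad w=\min\{u,1\},\qquad\uu=\min\{u+\psi,\,1\}
\]
satisfy $0\le\lu\le w\le\uu\le1$. The first is a maximum of two $K$-subsolutions and the last is a minimum of two $K$-supersolutions, so Lemma \ref{insert} provides a function $v$ between them. For $x,y\in B_\gamma$ we have $|v(x)-v(y)|\le2K\gamma\le1/4$, and thus
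\[
u(x)-\tfrac18-M+1\le v(x)\le v(y)+\tfrac14\le u(y)+\tfrac18+\tfrac14.\qedhere
\]
\end{proof}

\begin{lem}[\bf Normalization]\label{normal}
Assume (A1), (A2) and $(H_\theta)$ with $\theta=2^{-n-1}\theta_0$. Let $u$ be a bounded $L^p$-viscosity solution of \eqref{eq} with $W>0$, and let $0<\delta\le\delta_0$. There are $r,A>0$, depending only on $\delta$ and on the quantities allowed for $C$ in the theorems, such that for every $x_0\in\overline{\Omega'}$ the function
\[
U(x)=\frac{u(x_0+rx)-u(x_0)}{AW}
\]
belongs to $\cS(\delta)$ and satisfies $|U|\le1$. If $m<1$, the class $\cS(\delta)$ is taken with exponent $1$.
\end{lem}

\begin{proof}
Let $3\sigma\le\min\{1,r_0,\dist(\Omega',\partial\Omega)\}$ and $B=B_\sigma(x_0)$. For $x,y,z\in B$ we have $\beta(x,y)\le\beta(z,x)+\beta(z,y)$. Average over $z\in B\subset B_{2\sigma}(x)\cap B_{2\sigma}(y)$ and use $(H_\theta)$ at $x$ and at $y$. This gives $\beta(x,y)\le2^{n+1}\theta=\theta_0$ (compare \cite[Remark 2.3]{Win}). Hence
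\[
G^+(X)=\sup_{x\in B}F(x,0,X),\qquad G^-(X)=\inf_{x\in B}F(x,0,X)
\]
is an admissible pair. By (A1), $u$ satisfies the inequalities \eqref{ineq} in $B$, with $|f|$ in place of $f$.

Dividing $u$ by $W$ replaces $(f,b,\mu)$ by $(f/W,\,b,\,W^{m-1}\mu)$. We may therefore assume $|u|\le1$, $\|f\|_{L^p}\le1$ and $\|\mu\|_{L^q}\le L$, where $L$ is the given bound if $m\ge1$, and $L=1$ if $m<1$ by the definition of $W$. If $m<1$, we use $t^m\le1+t$ to replace $m$ by $1$ and $|f|$ by $|f|+\mu$, whose norm in $L^p(B)$ is universally bounded.

Now apply \eqref{scale} with radius $\sigma$. If $m<2$, take $A=2$; all three powers of $\sigma$ are positive, so the lemma holds with $r=\sigma$ small. If $m=2$, first choose $A$ with $AL\le\delta/3$, and then $\sigma$ so small that the other two norms are at most $\delta/3$. The function $u(x_0+\sigma x)/A$ lies in $\cS(\delta)$ and has oscillation at most $2/A$. By Lemma \ref{oscl}, applied repeatedly, its oscillation in $B_{\gamma^k}$ is at most $1$ for $k=\lceil4/A\rceil$. Take $r=\gamma^k\sigma$.
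\end{proof}

\section{Regularity theory}\label{s4}

We take $\theta=2^{-n-1}\theta_0$. If $W=0$ then $u=0$. Otherwise, by Lemma \ref{normal}, it suffices to find a universal $\delta\le\delta_0$ for which every $U\in\cS(\delta)$ with $|U|\le1$ satisfies the relevant estimate near the origin. Indeed, scaling back gives the estimates for $u$ at pairs of nearby points of $\overline{\Omega'}$. For distant points they follow from the resulting bounds on $u$ and, when $p>n$, on $Du$. The two subsections below are independent.

\subsection{H\"older and borderline regularity: Proof of Theorems \ref{thH} and \ref{thL}}

Let $\kappa=2-n/p\in(0,1]$. First observe that if $V\in\cS(\delta_0)$ and $|V|\le1$, then there is an affine function $\ell$ with
\begin{equation}\label{step}
|D\ell|\le K,\qquad|V-\ell|\le\gamma\quad\text{in }B_\gamma.
\end{equation}
To see this, apply Lemma \ref{insert} to $V-\psi\le V\le V+\psi$, with $g=0$ and $\psi$ as in \eqref{small}, and let $\ell$ be the first order Taylor polynomial of $v$ at $0$. In $B_\gamma$ we get $|V-\ell|\le\gamma/4+K\gamma^{1+\alpha}\le\gamma$.

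Put $r_k=\gamma^k$. We claim that, for small universal $\delta$, there are affine functions $\ell_k$ such that
\begin{equation}\label{ind}
|U-\ell_k|\le r_k^\kappa\quad\text{in }B_{r_k},\qquad|D\ell_k|\le K\sum_{j<k}r_j^{\kappa-1}.
\end{equation}
Take $\ell_0=0$. Given $\ell_k$, let $V(x)=r_k^{-\kappa}(U-\ell_k)(r_kx)$, so that $|V|\le1$. Let $f_k,b_k,\mu_k$ be the data of $r_k^{-\kappa}U(r_kx)$, and $H_k$ the corresponding Hamiltonian. By \eqref{scale},
\[
\|f_k\|_p\le\delta,\qquad\|b_k\|_\varrho+\|\mu_k\|_q\le r_k^\eta\,\delta,\qquad
\eta=\min\Big\{1-\frac n\varrho,\ 2-m-\frac nq+(m-1)\kappa\Big\}>0.
\]
The affine function subtracted in the definition of $V$ has slope $r_k^{1-\kappa}|D\ell_k|\le Kk$. Since $H_k(x,t+t')\le2H_k(x,t)+2H_k(x,t')$, the function $V$ satisfies \eqref{ineq} with data $f_k+2H_k(\cdot,Kk)$, $2b_k$ and $2\mu_k$. The sum of their norms is at most $\delta+C(1+k)^2\gamma^{k\eta}\delta$. This is at most $\delta_0$ for every $k$ if $\delta$ is small. So \eqref{step} applies to $V$, and $\ell_{k+1}(x)=\ell_k(x)+r_k^\kappa\,\ell(x/r_k)$ satisfies \eqref{ind}, because $\gamma\le\gamma^\kappa$.

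For $r_{k+1}\le|x|<r_k$, \eqref{ind} gives
\[
|U(x)-U(0)|\le2r_k^\kappa+r_k|D\ell_k|\le r_k^\kappa\Big(2+K\sum_{i=1}^k\gamma^{i(1-\kappa)}\Big).
\]
The right-hand side is at most $C|x|^\kappa$ if $p<n$, and at most $C|x|\big(1+\big|\log|x|\big|\big)$ if $p=n$. \qed

\subsection{Gradient regularity: Proof of Theorem \ref{thG}}

The condition $\alpha\le1-n/p$ means $P\le p$. So we can choose a universal $\delta\le\delta_0$ such that $\|h\|_P\le1/2$ for $U\in\cS(\delta)$. Take nonnegative $g_j\in C(\overline B_1)$ with $g_j\to h$ in $L^p(B_1)$. Then $\|g_j\|_P\le1$ for large $j$, and the correctors $\psi_j$ given by Lemma \ref{correct} for $g_j$ tend to zero uniformly. Lemma \ref{insert}, applied to $U-\psi_j\le U\le U+\psi_j$, yields functions $v_j$ with
\[
|U-v_j|\le\psi_j\quad\text{in }\overline B_{1/2},\qquad\|v_j\|_{C^{1,\alpha}(\overline B_{1/2})}\le K.
\]
Letting $j\to\infty$, we conclude that $U\in C^{1,\alpha}(\overline B_{1/2})$, with norm at most $K$. \qed

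\begin{rmk}
The series in Lemma \ref{correct} serves only to treat all $p$ together. For $p>n$ one may put $h=f+H(\cdot,K+1)$ and apply Proposition \ref{pucci} once, to $(h-g)^+$. Then $|D\psi|\le1$ for small $\delta_1$ by Sobolev's embedding, and \eqref{psi} follows at once.
\end{rmk}

\section{Further regularity and comments}\label{s5}

\subsection{Hessian type regularity}

The $C^{1,\text{Log-Lip}}$ and Schauder estimates in \cite[Theorems 1.10 and 1.12]{dSN} concern operators $F_0(x,X)+F_1(x,\xi)$ with locally bounded $b,\mu$. They are derived there from the H\"older gradient estimate: once $u\in C^{1,\alpha}$, it solves $F_0(x,D^2u)=f-F_1(x,Du(x))$, and the theory without lower order terms applies. Theorem \ref{thG} can be used in that derivation without change. We have not considered boundary estimates. Also, like \cite{dSN} and unlike the pointwise theory of \cite{LWZ}, we use $(H_\theta)$ at every point.

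\subsection{On Caffarelli's estimate}

Proposition \ref{caf} is the simplest case of Caffarelli's perturbation theory. We recall its standard proof, to make clear that none of the work on the Hamiltonian takes place there.

Solutions of $G(D^2v)=0$ in $B_1$ with $G$ elliptic and $|v|\le1$ are within $\bar C\rho^{1+\bar\alpha}$ of an affine function in $B_\rho$, for $\rho\le1/2$ \cite[Corollary 5.7]{CC}. Fix $\rho$ with $\bar C\rho^{\bar\alpha}<\rho^\alpha$. We claim that, for small $\theta_0$, any $v$ as in Proposition \ref{caf} with $|v|\le1$ and $\|e\|_P\le\theta_0$ satisfies $|v-\ell|\le\rho^{1+\alpha}$ in $B_\rho$ for some affine $\ell$.

If not, take counterexamples $v_j,\Phi_j,e_j$ for $\theta_0=1/j$. By the Krylov--Safonov estimate \cite[Proposition 4.10]{CC}, along a subsequence $v_j\to v$ locally uniformly. We may also assume that $\Phi_j(x,X)$ converges to an elliptic $G(X)$, uniformly for $x\in B_1$ and bounded $X$. Let $\varphi$ be a quadratic polynomial such that $v-\varphi$ has a strict maximum over a closed ball $\overline B\subset B_1$ at its centre. If $G(D^2\varphi)<0$, then $\M^+(D^2(v_j-\varphi))\ge-|e_j|$ in $B$ for large $j$. The Alexandrov--Bakelman--Pucci estimate \cite[Theorem 3.6]{CC} then shows, in the limit, that $v-\varphi$ attains its maximum on $\partial B$, which is false. So $v$ is a subsolution of $G(D^2v)=0$, and likewise a supersolution. This contradicts the choice of $\rho$ and proves the claim.

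Since $1-\alpha-n/P=0$, the function $\rho^{-1-\alpha}(v-\ell)(\rho x)$ again satisfies the hypotheses of the claim. By induction, $v$ is within $\rho^{k(1+\alpha)}$ of an affine function in $B_{\rho^k}$ for every $k$. Applying this, after normalization, in the balls $B_{1/4}(x_0)$ with $x_0\in\overline B_{3/4}$ gives Proposition \ref{caf}, by the usual characterization of $C^{1,\alpha}$ through affine approximation.

\end{document}
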